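\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\sol}{\mathrm{sol}}
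\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}^{-1}}
\newcommand{\VMO}{\mathrm{VMO}^{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Stochastic NSE with $\VMO$ data]{Local existence of strong solutions to the stochastic Navier-Stokes equations with $\VMO$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the stochastic Navier-Stokes equations on $\TT^3$, with a multiplicative white noise and a H\"older continuous Stratonovich transport noise of any size, have a local strong solution for all data in $\VMO$ and for small data in $\BMO$. The solution is pathwise unique in a Koch-Tataru class. If its maximal time of existence is finite, then its $L^3$ norm is unbounded.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}
We study the stochastic Navier-Stokes equation (SNSE)
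\begin{align}
&du=\Delta u\,dt-\cP\nabla\cdot(u\otimes u)\,dt+\cP\sigma(u)\,dW+\sum_{k\geq1}\cP(b_k\cdot\nabla u)\circ dW_k,\label{E1}\\
&\nabla\cdot u=0,\\
&u(0)=u_0\label{E3}
\end{align}
on the torus $\TT^3=\RR^3/\mathbb Z^3$. Here $\cP$ is the Leray projector and $W=(W_k)_{k\geq1}$ is a sequence of independent Brownian motions. The first noise is a multiplicative It\^o noise. The second is a Stratonovich transport noise along divergence-free fields $b_k$. For $b=0$, Kukavica and Xu~\cite{KX1} constructed a pathwise unique local strong solution for data in $L^p$, where $p>3$, and proved an $L^p$ energy inequality.

In this paper, we extend the local theory to the critical class of Koch and Tataru~\cite{KT}. We obtain a unique local solution for all data in $\VMO$ and for all data which are small in $\BMO$ at small scales. This is new already for $b=0$, where our assumptions on $\sigma$ are weaker than those in~\cite{KX1}. The fields $b_k$ need only be H\"older continuous, and neither noise has to be small. The class of data is the natural limit of the theory: even without noise, large $\BMO$ data may have two solutions which are smooth for $t>0$~\cite{CP}, and the equation is ill-posed in $\dot B^{-1}_{\infty,\infty}$~\cite{BP}. We also prove the stochastic analog of the theorem of Escauriaza, Seregin, and \v Sver\'ak~\cite{ESS}. Finally, for $b=0$, we show that the theorem in~\cite{KX1} holds for all $p\geq3$, with uniqueness in all of $C([0,\tau],L^p)$, assuming only that $\sigma$ is Lipschitz in $L^p$.

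There are two main difficulties. First, a Koch-Tataru solution need not be square integrable in time with values in $L^q$ for any $q>2$, so the usual estimates of the stochastic integral diverge at $t=0$. We use the Carleson part of the Koch-Tataru norm instead. This requires a growth condition on $\sigma$, and we show by an example that the condition cannot be omitted. Second, the transport noise moves the fluid by a distance of order $\sqrt t$, so it is not a lower order term. For smooth $b_k$, it is classical to remove such a noise by composing with its stochastic flow (cf.~\cite{Ku}). H\"older fields need not generate a flow, and we use in its place the explicit map
\[
x\mapsto x+\sum_k W_k(t)\,e^{t\Delta}b_k(x).
\]
In the resulting frame, the SNSE becomes the deterministic equation plus terms which gain a power of $t$. We then look for a solution as the sum of the deterministic Koch-Tataru solution and a subcritical remainder. For the $L^3$ criterion, we restart the frame at all points of a fine time grid. Almost surely, the errors are small on all grid intervals at once. Zooming in as in~\cite{KNSS}, we obtain an ancient solution of the deterministic equation, which is excluded by a known Liouville theorem.

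The SNSE goes back to Bensoussan and Temam~\cite{BeT}. Local strong solutions with multiplicative noise were obtained for $W^{1,p}$ data in~\cite{MR} and for $H^1$ data in~\cite{GZ}. In the Lebesgue scale, the range $p>5$ was treated in~\cite{KXZ}, the range $p>3$ in~\cite{KX1}, and small $L^3$ data in~\cite{KX2}. Ayd\i n, Kukavica, and Xu~\cite{AKX} reached large $L^3$ data when $\sigma$ is Lipschitz in both $L^3$ and $L^6$. They split the solution into a small critical part and a subcritical part, and proved uniqueness among solutions with such a splitting. Du and Zhang~\cite{DZ} considered critical Besov spaces on $\RR^d$ with finite integrability exponents. For transport noise, the closest work is by Agresti and Veraar~\cite{AV1}, who proved local well-posedness in critical Besov spaces of smoothness greater than $-1/2$, along with Serrin-type criteria; see also~\cite{AX} for $H^{1/2}$ data. In~\cite[Problem~10]{AV2} they ask whether a critical space of smoothness at most $-1/2$ can be reached, and in~\cite[Problem~11]{AV2} they ask for an endpoint Serrin criterion. Theorems~\ref{T1} and~\ref{T2} provide such results on the torus for divergence-free Stratonovich noise. We do not treat $\RR^3$ or the more general It\^o noises allowed in~\cite{AV1,AV2}.

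Section~\ref{sec2} fixes the notation and the concept of a solution. The assumptions, the theorems, and the results we quote are collected in Section~\ref{sec3}. We prove existence and pathwise uniqueness in Section~\ref{sec4}. In Section~\ref{sec5} we show that the maximal time of existence $\tau^*$ satisfies
\[
\limsup_{t\uparrow\tau^*}\|u(t)\|_3=\infty\quad\text{almost surely on }\{\tau^*<\infty\}.
\]
Section~\ref{sec6} contains the result on Lebesgue data and the counterexample.

\section{Notation and preliminaries}\label{sec2}
\subsection{Basic notation}
Functions on $\TT^3$ are identified with periodic functions on $\RR^3$. We write $\|\cdot\|_q$ and $\|\cdot\|_{s,q}$ for the norms of $L^q$ and of the Bessel potential space $W^{s,q}$. We denote the $L^2$ pairing by $(\cdot,\cdot)$ and the conjugate exponent by $q'$. For a sequence $g=(g_k)$ of vector fields, $|g|$ is the pointwise $l^2$ norm. We use the same symbols for the norms of $l^2$-valued functions and put $\mathbb L^q=L^q(\TT^3,l^2)$. Repeated indices are summed. The subscript ``$\sol$'' indicates divergence-free fields, and
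\[
\cQ=\nabla\Delta^{-1}\nabla\cdot,\qquad \cP=I-\cQ,\qquad \nabla\cdot(u\otimes v)=\partial_i(u_iv).
\]
No condition on the mean is imposed.

The kernel of $e^{t\Delta}\cP\nabla\cdot$ on $\RR^3$ is bounded by $C(\sqrt t+|x|)^{-4}$, whence
\begin{equation}\label{oseen}
\|e^{t\Delta}\cP\nabla\cdot F\|_{\bar q}\leq Ct^{-\frac12-\frac32(\frac1q-\frac1{\bar q})}\|F\|_q,\qquad 1\leq q\leq\bar q\leq\infty,\quad 0<t\leq1 .
\end{equation}
Set
\[
B(u,v)(t)=-\int_0^te^{(t-s)\Delta}\cP\nabla\cdot(u\otimes v)\,ds .
\]
For $T\leq1$, the Koch-Tataru norm is
\[
\|u\|_{X_T}=\sup_{0<t\leq T}\sqrt t\,\|u(t)\|_\infty+\sup_{0<t\leq T,\ x}\Bigl(t^{-3/2}\int_0^t\!\int_{|y-x|<\sqrt t}|u(s,y)|^2\,dy\,ds\Bigr)^{1/2}.
\]
A distribution $u_0$ belongs to $\BMO$ if $\|e^{t\Delta}u_0\|_{X_1}<\infty$. We then put
\[
\langle u_0\rangle=\lim_{T\to0}\|e^{t\Delta}u_0\|_{X_T},\qquad \VMO=\{u_0\in\BMO:\langle u_0\rangle=0\}.
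\]
The space $\VMO$ contains $L^3$, the critical Besov spaces $B^{3/q-1}_{q,s}$ with $q,s<\infty$, and the first derivatives of continuous functions.

If $u$ is continuous for $t>0$ with values in some $L^q$, then $T\mapsto\|u\|_{X_T}$ is nondecreasing and left-continuous. Extending $u$ by zero after time $T$ gives a function with the $X_1$ norm at most $C\|u\|_{X_T}$. Covering $\RR^3$ by balls of radius $\sqrt t$, we obtain the pointwise bound
\begin{equation}\label{carl}
\int_0^te^{\lambda(s)\Delta}|u(s)|^2\,ds\leq C\|u\|_{X_t}^2\qquad\text{if } t/2\leq\lambda(s)\leq2t .
\end{equation}
In particular, $X_T\subset L^2(0,T;L^2)$ and $\BMO\subset H^{-1}$. Also, \eqref{oseen} gives
\begin{equation}\label{wbil}
\sup_{t\leq T}t^{\alpha}\bigl(\|B(u,v)\|_q+\|B(v,u)\|_q\bigr)\leq C_\alpha\|v\|_{X_T}\sup_{t\leq T}t^\alpha\|u\|_q,\qquad 0\leq\alpha<1/2 .
\end{equation}

\subsection{Preliminaries on stochastic analysis}
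We fix a stochastic basis $(\Omega,\cF,(\cF_t)_{t\geq0},\PP)$ satisfying the usual conditions and write $g\,dW=\sum_kg_k\,dW_k$. For $q,m\in[2,\infty)$, the Burkholder-Davis-Gundy inequality in $L^q$ (cf.~\cite{NVW1}) and Minkowski's inequality give
\begin{equation}\label{bdg}
\EE\Bigl\|\int_0^Tg\,dW\Bigr\|_q^m\leq C\,\EE\Bigl\|\Bigl(\int_0^T|g|^2\,dt\Bigr)^{1/2}\Bigr\|_q^m\leq C\,\EE\Bigl(\int_0^T\|g\|_q^2\,dt\Bigr)^{m/2}.
\end{equation}
All integrands are progressively measurable. Denote
\[
\cS(f,g)(t)=\int_0^te^{(t-s)\Delta}f\,ds+\int_0^te^{(t-s)\Delta}g\,dW .
\]
Estimates up to a stopping time $\rho$ are obtained by multiplying $f$ and $g$ by $\mathbf 1_{[0,\rho]}$. To \emph{restart} at $\rho$ on an event in $\cF_\rho$ means to condition on this event and to use the filtration $\cF_{\rho+t}$ and the noise $W(\rho+t)-W(\rho)$.

Let $L_ku=\cP\nabla\cdot(b_k\otimes u)$. As usual, \eqref{E1} is understood in its It\^o form
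\begin{equation}\label{ito}
du=\bigl(\Delta u+\tfrac12L_kL_ku-\cP\nabla\cdot(u\otimes u)\bigr)dt+\bigl(L_ku+\cP\sigma_k(u)\bigr)dW_k .
\end{equation}
The exponents $p$ and $m$ in the next definition are fixed in Section~\ref{sec3}.

\begin{definition}[Local strong solution]\label{D1}
A pair $(u,\tau)$ is a local strong solution of \eqref{E1}--\eqref{E3} if $\tau$ is a stopping time with $0<\tau<\infty$ a.s., the process $u$ is adapted with paths in
\begin{equation}\label{paths}
C([0,\tau],H^{-1}_\sol)\cap C((0,\tau],L^p)\cap L^m_\loc((0,\tau],W^{1,p}),
\end{equation}
$u(0)=u_0$, and \eqref{ito} holds in $H^{-1}$ on $[s,\tau]$ for every $s>0$.
\end{definition}

\begin{definition}[Pathwise uniqueness]
Pathwise uniqueness holds in a class of solutions if any two of its members $(u_1,\tau_1)$ and $(u_2,\tau_2)$ with the same datum agree on $[0,\tau_1\wedge\tau_2]$ almost surely.
\end{definition}

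The frame moving with the transport noise is defined by
\begin{equation}\label{frame}
\xi_t=\sum_kW_k(t)\,e^{t\Delta}b_k,\qquad\psi_t(x)=x+\xi_t(x),\qquad(\cM_tu,\varphi)=\bigl(u,(\cP\varphi)\circ\psi_t\bigr),
\end{equation}
where $\varphi$ is a smooth vector field. If $b=0$, then $\cM_tu=u$ for divergence-free $u$.

\section{Assumptions and main results}\label{sec3}
Fix $p\in(3,\infty)$. We use the following conditions on the noise.
\begin{enumerate}
\item[(A1)] (Lipschitz continuity) The map $\sigma\colon L^p_\sol\to\mathbb L^p$ satisfies
\[
\|\sigma(u)-\sigma(v)\|_p\leq C\|u-v\|_p .
\]
\item[(A2)] (H\"older transport) We have $b=(b_k)\in C^\gamma(\TT^3,l^2)$ for some $\gamma\in(3/p,1)$, and $\nabla\cdot b_k=0$.
\item[(A3)] (growth) For some $r\in(3,p]$,
\[
\bigl\|(|\sigma(u)|-C|u|)_+\bigr\|_r\leq C(1+\|u\|_2),\qquad u\in L^p_\sol .
\]
\end{enumerate}
The assumptions in~\cite{KX1} include (A1) and imply $\|\sigma(u)\|_{1,2}\leq C(1+\|u\|_2)$, which gives (A3) with $r=\min\{p,6\}$. Conditions (A1) and (A3) also hold, for every $p$, if $\sigma(u)(x)=g(x,u(x))$ with $g(x,\cdot)$ uniformly Lipschitz and $g(\cdot,0)$ bounded. For such $\sigma$, every H\"older exponent $\gamma>0$ is allowed.

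If (A3) is not assumed, we put $r=p$. We fix $\delta$ and $\beta$, depending only on $p,\gamma,r$, such that
\begin{equation}\label{par}
\frac3{2p}<\delta<\frac\gamma2,\qquad\max\Bigl\{\frac12-\delta,\ \frac32\Bigl(\frac1r-\frac1p\Bigr)\Bigr\}<\beta<\frac12-\frac3{2p},
\end{equation}
and set
\[
\kappa=\frac12-\frac3{2p}-\beta,\qquad\beta'=\frac{1-\kappa}2,\qquad m=\frac4\kappa .
\]
Then $0<\kappa<\delta$, $0<\beta<\beta'<1/2$, and $3/(2p)<1/2-1/m$.

\begin{Theorem}[Local strong solution for Koch-Tataru data]\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. There exists $\eps>0$, depending only on $p$, $\gamma$, and $r$, with the following property. Let $u_0$ be $\cF_0$-measurable and divergence-free, and suppose that either
\begin{enumerate}
\item[(a)] {\rm(A3)} holds, and $u_0\in\BMO$ with $\langle u_0\rangle<\eps$ a.s., or
\item[(b)] $u_0\in\VMO\cap W^{-\mu,p}$ a.s., for some $\mu\in[0,1)$.
\end{enumerate}
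Then \eqref{E1}--\eqref{E3} has a local strong solution $(u,\tau)$ such that, almost surely,
\begin{equation}\label{class}
\lim_{T\to0}\|\cM u\|_{X_T}<2\eps,\qquad\text{and in the case {\rm(b)} also}\quad\int_0^\tau\|u\|_p^2\,dt<\infty .
\end{equation}
It is pathwise unique among solutions satisfying \eqref{class}. Moreover, every local strong solution with paths in $C([0,\tau],L^p)$ satisfies both conditions in \eqref{class}.
\end{Theorem}

Part (a) covers all of $\VMO$. Part (b) does not use (A3), and it covers $L^3$ and all $B^{3/q-1}_{q,s}$ with $q,s<\infty$. No moments of $u_0$ are required.

By uniqueness, the solutions satisfying \eqref{class} can be patched together. If $\tau^*$ is the essential supremum of their lifetimes, then there are lifetimes $\tau_n\uparrow\tau^*$, and we obtain the maximal solution $u$ on $[0,\tau^*)$.

\begin{Theorem}[Endpoint Serrin criterion]\label{T2}
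Under the assumptions of Theorem~\ref{T1}, we have $\limsup_{t\uparrow\tau^*}\|u(t)\|_3=\infty$ almost surely on $\{\tau^*<\infty\}$.
\end{Theorem}

For the equation in~\cite{KX1}, we have the following statement in the Lebesgue scale.

\begin{Theorem}[Lebesgue data]\label{T3}
Let $b=0$ and $3\leq q<\infty$, and assume only that $\sigma\colon L^q_\sol\to\mathbb L^q$ is Lipschitz. For every $\cF_0$-measurable $u_0\in L^q_\sol$, there exist a stopping time $\tau>0$ and an adapted distributional solution $u\in C([0,\tau],L^q_\sol)$ of \eqref{E1}--\eqref{E3} such that
\begin{equation}\label{energy}
\sup_{0\leq t\leq\tau}\|u(t)\|_q^q+\sum_j\int_0^\tau\!\int_{\TT^3}\bigl|\nabla(|u_j|^{q/2})\bigr|^2\,dx\,dt\leq\|u_0\|_q^q+1\quad\text{a.s.}
\end{equation}
It is pathwise unique among all adapted distributional solutions which are continuous in $L^q$.
\end{Theorem}

The next statement shows that (A3) cannot be dropped from Theorem~\ref{T1}(a), and that $\|u\|_2$ in (A3) cannot be replaced by $\|u\|_q$ for any $q>2$.

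\begin{Proposition}\label{P1}
Let $b=0$, $2<q\leq p$, and $\phi=(0,0,\sin2\pi x_1)$. Let $\sigma_1(u)=\|u\|_q\,\phi$ and $\sigma_k=0$ for $k\geq2$, so that {\rm(A1)} holds. There exists a deterministic divergence-free $u_0\in\VMO$ for which no local strong solution satisfies $\lim_{T\to0}\|u\|_{X_T}<2\eps$ a.s.
\end{Proposition}

We rely on three known results. The first is from~\cite{KT}, applied to periodic functions, with the gradient bound from~\cite{GPS}.

\begin{Lemma}\label{LKT}
There exist $C_0,\eps_0>0$ such that $\|B(u,v)\|_{X_T}\leq C_0\|u\|_{X_T}\|v\|_{X_T}$ for $T\leq1$ and the following holds. If $\nabla\cdot u_0=0$ and $\|e^{t\Delta}u_0\|_{X_T}\leq\eps_0$, then the Picard iterates for $v=e^{t\Delta}u_0+B(v,v)$ converge in $X_T$. For every $S\leq T$, the iterates and their limit $v$ have the $X_S$ norm at most $2\|e^{t\Delta}u_0\|_{X_S}$. Also, $v$ is smooth for $t>0$ and $t\|\nabla v(t)\|_\infty\leq C$.
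\end{Lemma}

We record two consequences. Applying \eqref{wbil} to the iterates, we get
\begin{equation}\label{persist}
\sup_{t\leq T}t^\alpha\|v(t)\|_q\leq2\sup_{t\leq T}t^\alpha\|e^{t\Delta}u_0\|_q\qquad\text{if }4C_\alpha\|e^{t\Delta}u_0\|_{X_T}\leq1 .
\end{equation}
Next, $\int_0^te^{(t-s)\Delta}(v\otimes v)\,ds$ is bounded in $L^\infty$, by \eqref{carl} for $s<t/2$ and by $\|v\|_\infty\leq Cs^{-1/2}$ for $s>t/2$. As $t\to0$, it tends to zero in $L^1$, and thus in $L^2$. Hence $v\in C([0,T],H^{-1})$.

\begin{Lemma}\label{LMR}
Let $2\leq q<\infty$, $2<n<\infty$, and $I=[a,a+h]$ with $h\leq1$. The solution of $dw=(\Delta w+f)\,dt+g\,dW$ with $w(a)=0$ satisfies
\[
\EE\int_I\|w\|_{1,q}^n\,dt\leq C\,\EE\int_I(\|f\|_{-1,q}+\|g\|_q)^n\,dt .
\]
If $q\leq\bar q\leq\infty$ and $\nu=\frac32(\frac1q-\frac1{\bar q})<\frac12-\frac1n$, then also
\[
\EE\|w\|_{C(I,L^{\bar q})}^n\leq Ch^{n(\frac12-\nu)-1}\,\EE\int_I(\|f\|_{-1,q}+\|g\|_q)^n\,dt .
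\]
\end{Lemma}

The first inequality is the deterministic and stochastic maximal regularity of the heat equation (cf.~\cite[Theorem~1.1]{NVW2}). The second follows from H\"older's inequality for $f$, and from \eqref{bdg} and the factorization formula with an exponent in $(\nu+1/n,1/2)$ for $g$.

The last result is a consequence of~\cite{ESS,DD} and a special case of~\cite[Theorem~1.2]{AB}.

\begin{Lemma}\label{LLi}
A bounded mild solution $y$ of the deterministic Navier-Stokes equations on $(-\infty,0)\times\RR^3$ with $\sup_{t<0}\|y(t)\|_{L^3(\RR^3)}<\infty$ is identically zero.
\end{Lemma}

\section{Existence of a local strong solution}\label{sec4}
In this section and the next, we assume (A1) and (A2). Constants may depend on the exponents and on the bounds for $\sigma$ and $b$. They do not depend on the small deterministic time $T_0\in(0,1]$, which is decreased finitely many times below.

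At time $t$, we write $N_q(w)=\|w\|_q+\sqrt t\,\|\nabla w\|_q$ and $N=N_p$. For $\alpha\in\RR$, let
\[
[\Theta]_{\alpha,T}=\Bigl(\int_0^T(t^\alpha\Theta(t))^m\frac{dt}t\Bigr)^{1/m},\qquad
\|w\|_{Y^\alpha_T}=[N(w)]_{\alpha,T}+\sup_{0<t\leq T}t^\alpha\bigl(\|w\|_p+t^{\frac3{2p}}\|w\|_\infty\bigr).
\]
The norm with $\alpha=\beta$ is subcritical: for $t\leq T$,
\begin{equation}\label{sub}
\|w(t)\|_\infty\leq t^{\kappa-\frac12}\|w\|_{Y^\beta_T},\qquad\text{and thus}\qquad\|w\|_{X_t}\leq Ct^\kappa\|w\|_{Y^\beta_T}.
\end{equation}
We begin with a weighted estimate for the heat equation.

\begin{Lemma}\label{L1}
Let $\alpha<1/2$ and $T\leq1$. Then
\begin{equation}\label{lin}
\EE\|\cS(f,g+\tilde g)\|_{Y^\alpha_T}^m\leq C_\alpha\EE[\Theta]_{\alpha,T}^m,
\end{equation}
where
\[
\Theta=\sqrt t\,\|f\|_{-1,p}+\sqrt t\,\|g\|_p+\|g\|_{-1,p}+\sqrt T\,\|\tilde g\|_p .
\]
If the right side is finite, the process has paths in $C([0,T],H^{-1})\cap C((0,T],L^\infty)$.
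\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L1}]
Since $\alpha<1/2$, H\"older's inequality shows that $\|f\|_{-1,2}$ is integrable and $\|g+\tilde g\|_{-1,2}$ is square integrable. Thus $w=\cS(f,g+\tilde g)$ is well defined and continuous in $H^{-1}$.

Let $a$ run through the numbers $2^{-j}T$, $j\geq2$. On $[2a,4a]$, the process $w$ is the sum of $e^{(t-3a/2)\Delta}e^{a\Delta/2}w(a)$ and the solution with the same forcing which vanishes at time $a$. We estimate the first term by the smoothing of the heat semigroup. For the second, we use Lemma~\ref{LMR} on $[a,4a]$ with $n=m$, $q=p$, and $\bar q\in\{p,\infty\}$. This proves the continuity in $L^\infty$. Summing in $a$, we get
\begin{equation}\label{dyad}
\EE\|w\|_{Y^\alpha_T}^m\leq C\,\EE\bigl[\sqrt t\,\|f\|_{-1,p}+\sqrt t\,\|g+\tilde g\|_p\bigr]_{\alpha,T}^m+C\sum_aa^{\alpha m}\EE\|e^{a\Delta/2}w(a)\|_p^m .
\end{equation}
For $s\leq a$, the operator $e^{(3a/2-s)\Delta}$ maps $W^{-1,p}$ to $L^p$ with the norm at most $Ca^{-1/2}$. By \eqref{bdg} and Jensen's inequality,
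\begin{align*}
a^{\alpha m}\EE\|e^{a\Delta/2}w(a)\|_p^m
&\leq C\,\EE\Bigl(\int_0^a\Bigl(\frac sa\Bigr)^{\frac12-\alpha}s^\alpha\Theta\,\frac{ds}s\Bigr)^m+C\,\EE\Bigl(\int_0^a\Bigl(\frac sa\Bigr)^{1-2\alpha}(s^\alpha\Theta)^2\frac{ds}s\Bigr)^{m/2}\\
&\leq C\,\EE\int_0^a\Bigl(\frac sa\Bigr)^{\frac12-\alpha}(s^\alpha\Theta)^m\frac{ds}s .
\end{align*}
Summing the geometric series in $a\geq s$ gives \eqref{lin}.
\end{proof}

Next, we study the frame \eqref{frame} up to the stopping time
\[
\theta=T_0\wedge\inf\bigl\{t>0:\|\nabla\xi_t\|_\infty+\sqrt t\,\|\nabla^2\xi_t\|_\infty>t^\delta\bigr\}.
\]
If $T_0$ is small, then $\psi_t$ is a smooth diffeomorphism of $\TT^3$ for $0<t\leq\theta$.

\begin{Lemma}\label{L2}
We have $\PP(\theta<h)\leq Ch^2$ for $h\leq T_0$. Let $0<t\leq\theta$ and $q\in\{p',2,3,p,2p\}$. Then $\cM_t$ is an isomorphism of $L^q_\sol$, of $W^{1,q}_\sol$ with the norm $N_q$, and of $H^{-1}_\sol$. In each case, the norms of $\cM_t^{\pm1}$ are at most $C$. For divergence-free $u$ and $\varphi$,
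\begin{gather}
\|\cM u-u\circ\psi^{-1}\|_q\leq Ct^\delta\|u\|_q,\qquad N_q(\cM u-u\circ\psi^{-1})\leq Ct^\delta N_q(u),\label{M1}\\
\|\cQ(\varphi\circ\psi)\|_q\leq Ct^\delta\|\varphi\|_q,\qquad\|\nabla\cQ(\varphi\circ\psi)\|_q\leq Ct^\delta\|\nabla\varphi\|_q .\label{M2}
\end{gather}
The maps $t\mapsto\cM_t^{\pm1}$ are strongly continuous on $[0,\theta]$ in $L^q_\sol$ and $H^{-1}_\sol$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L2}]
Fix $\gamma'\in(2\delta,\gamma)$, and let $Z_t=\sum_kb_kW_k(t)$. This Gaussian field satisfies
\[
\EE|(Z_t-Z_s)(x)-(Z_t-Z_s)(y)|^2\leq C|t-s||x-y|^{2\gamma}.
\]
By Kolmogorov's criterion and Brownian scaling, $\EE\sup_{t\leq a}\|Z_t\|_{C^{\gamma'}}^n\leq C_na^{n/2}$ for all $n$. Since $\xi_t=e^{t\Delta}Z_t$, we have
\[
\|\nabla\xi_t\|_\infty+\sqrt t\,\|\nabla^2\xi_t\|_\infty\leq Ct^{(\gamma'-1)/2}\|Z_t\|_{C^{\gamma'}}.
\]
Chebyshev's inequality on dyadic intervals gives $\PP(\theta<h)\leq C_n\sum_{j\geq0}(2^{-j}h)^{n(\gamma'/2-\delta)}$, which is at most $Ch^2$ if $n$ is large.

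Put $J=\det\nabla\psi$ and $\cC\varphi=\varphi\circ\psi$. Then $\cC^*u=(u/J)\circ\psi^{-1}$ and $\cM=\cP\cC^*$. In either of the norms $\|\cdot\|_q$ and $N_q$, the operators $\cC^{\pm1}$ are uniformly bounded, while multiplication by $\nabla\xi$ or $J-1$ has the norm $O(t^\delta)$. Therefore, the Piola transform $\cA u=\cC^*(u+u\cdot\nabla\xi)$ is invertible, with $\cA=\cC^{-1}+O(t^\delta)$ and $\cA^{-1}=\cC+O(t^\delta)$. For scalar $\phi$, we have
\[
(\cA u,\nabla\phi)=(u,\nabla(\phi\circ\psi)),
\]
so both $\cA$ and $\cA^{-1}$ preserve divergence-free fields. On such fields, $\cM=\cP\cA+O(t^\delta)=\cA+O(t^\delta)$. This gives \eqref{M1} and, by a Neumann series, the invertibility in the first two spaces.

The first inequality in \eqref{M2} follows from $\cQ\cC\varphi=\cQ(\cC-\cA^{-1})\varphi$. The second follows from $\nabla\cdot(\varphi\circ\psi)=\partial_i\xi_l\,(\partial_l\varphi_i)\circ\psi$, and it holds for $\psi^{-1}$ in the same way. Thus
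\[
\cP\cC^{\pm1}\cP\cC^{\mp1}=I-\cP\cC^{\pm1}\cQ\cC^{\mp1}=I+O(t^\delta)\quad\text{on }H^1_\sol .
\]
Hence $\cP\cC$ is uniformly invertible on $H^1_\sol$, and so is its adjoint $\cM$ on $H^{-1}_\sol$. The strong continuity in $L^q_\sol$ holds since $\xi\in C([0,\theta],C^1)$. It extends to $H^{-1}_\sol$ and to the inverses by the uniform bounds.
\end{proof}

The following lemma removes the transport noise, up to terms with the factor $t^\delta$.

\begin{Lemma}\label{L3}
For $0<t\leq\theta$, let $\Sigma(U)=\cM\cP\sigma(\cM^{-1}U)$. There exist linear maps $\cE$ and $\cG$, a bilinear map $\cR$, and a map $\cK$, which are progressively measurable in $(t,\omega)$ and have divergence-free arguments and values, such that
\begin{gather}
\sqrt t\,\|\cE U\|_{-1,q}+\sqrt t\,\|\cG U\|_q+\|\cG U\|_{-1,q}\leq Ct^\delta N_q(U),\qquad q\in\{2,p\},\label{B1}\\
\|\cR(U,V)\|_{-1,p}\leq Ct^\delta\|U\|_{2p}\|V\|_{2p},\label{B2}\\
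\begin{gathered}
\|\cK(U)-\cK(V)\|_{-1,p}+\|\Sigma(U)-\Sigma(V)\|_p\leq C\|U-V\|_p,\\
\|\cK(0)\|_{-1,p}+\|\Sigma(0)\|_p\leq C,
\end{gathered}\label{B3}
\end{gather}
and the following holds. A pair $(u,\tau)$ with $\tau\leq\theta$ is a local strong solution if and only if $U=\cM u$ solves
\begin{equation}\label{conj}
dU=\bigl(\Delta U-\cP\nabla\cdot(U\otimes U)+F(U)\bigr)dt+\bigl(\cG U+\Sigma(U)\bigr)dW,\qquad U(0)=u_0,
\end{equation}
in the sense of Definition~\ref{D1}, where $F(U)=\cE U+\cR(U,U)+\cK(U)$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L3}]
By Lemma~\ref{L2}, the operators $\cM^{\pm1}$ preserve the class \eqref{paths} and the initial value. Let $c_k=e^{t\Delta}b_k$, with components $c_{kl}$, and define $\tilde c_k$ by $\tilde c_k\cdot\nabla\psi=c_k$. By (A2) and the definition of $\theta$,
\begin{equation}\label{cb}
\|c-b\|_\infty+\|\tilde c-b\|_\infty+\sqrt t\,\|\nabla c\|_\infty+\sqrt t\,\|\nabla\tilde c\|_\infty\leq Ct^\delta .
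\end{equation}
Since $u$ and $c_k$ are divergence-free, $\cQ(c_k\cdot\nabla u)=\cQ(u\cdot\nabla c_k)$, and thus
\[
L_ku=c_k\cdot\nabla u-\cQ(u\cdot\nabla c_k)+\cP\bigl((b_k-c_k)\cdot\nabla u\bigr).
\]
Therefore, $e_k=L_ku-\nabla\cdot(\tilde c_k\otimes u)$ satisfies
\begin{equation}\label{ek}
\sqrt t\,\|(e_k)_k\|_q\leq Ct^\delta N_q(u).
\end{equation}

For a smooth divergence-free $\varphi$, put
\[
\Phi=\varphi\circ\psi,\qquad\Gamma_l=(\partial_l\varphi)\circ\psi,\qquad\Psi_k=c_{kl}\Gamma_l=\tilde c_k\cdot\nabla\Phi .
\]
The chain rule and \eqref{M2} give
\begin{equation}\label{Ga}
\|\nabla\Phi-\Gamma\|_{q'}+\|\nabla\cP\Phi-\Gamma\|_{q'}\leq Ct^\delta\|\nabla\varphi\|_{q'} .
\end{equation}
For $t>0$ we have $d\xi=\Delta\xi\,dt+c_k\,dW_k$, and the It\^o formula at a fixed $x$ yields
\[
d\Phi=\bigl(\Delta\xi_l\,\Gamma_l+\tfrac12c_{kl}\,\tilde c_k\cdot\nabla\Gamma_l\bigr)dt+\Psi_k\,dW_k .
\]
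Let $u$ be a solution. We apply the product rule to the $H^{-1}$-valued semimartingale $u$ and the $H^1$-valued semimartingale $\Phi$. Since $(U,\varphi)=(u,\Phi)$, we obtain
\begin{equation}\label{prod}
d(U,\varphi)=\bigl(I_0+(u\otimes u,\nabla\cP\Phi)+(\cP\sigma_k(u),\Psi_k)\bigr)dt+\bigl(I_k+(\Sigma_k(U),\varphi)\bigr)dW_k,
\end{equation}
where $I_k=(L_ku,\Phi)+(u,\Psi_k)$ for $k\geq1$ and
\[
I_0=-(\nabla u,\nabla\Phi)-\tfrac12(L_ku,b_k\cdot\nabla\cP\Phi)+(L_ku,\Psi_k)+(u,\Delta\xi_l\,\Gamma_l)+\tfrac12(u,c_{kl}\,\tilde c_k\cdot\nabla\Gamma_l).
\]

After an integration by parts, the last term equals $-\frac12(L_ku-e_k,\Psi_k)-\frac12(u,(\tilde c_k\cdot\nabla c_{kl})\Gamma_l)$. The leading parts of the transport terms then cancel:
\[
I_0=-(\nabla u,\nabla\Phi)+\tfrac12(L_ku,\Psi_k-b_k\cdot\nabla\cP\Phi)+\tfrac12(e_k,\Psi_k)+\bigl(u,(\Delta\xi_l-\tfrac12\tilde c_k\cdot\nabla c_{kl})\Gamma_l\bigr).
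\]
By \eqref{cb}--\eqref{Ga}, the last three terms are bounded by $Ct^{\delta-1/2}N_q(u)\|\nabla\varphi\|_{q'}$. By \eqref{M1} and \eqref{Ga}, the same bound holds for the difference between $(\nabla u,\nabla\Phi)$ and $(\nabla U,\nabla\varphi)=(J(\nabla U)\circ\psi,\Gamma)$. Thus $(\cE U,\varphi)=I_0+(\nabla U,\nabla\varphi)$ defines a map satisfying \eqref{B1}.

Define $(\cG_kU,\varphi)=I_k$, and note that
\[
I_k=(e_k,\Phi)=(u,\Psi_k-b_k\cdot\nabla\cP\Phi).
\]
The first form and \eqref{ek} give the bound on $\|\cG U\|_q$. The second gives the bound on $\|\cG U\|_{-1,q}$ by duality, since \eqref{Ga} also holds for $l^2$-valued $\varphi$. Finally, set
\[
(\cR(U,V),\varphi)=(\cM^{-1}U\otimes\cM^{-1}V,\nabla\cP\Phi)-(U\otimes V,\nabla\varphi),\qquad(\cK(U),\varphi)=(\cP\sigma_k(\cM^{-1}U),\Psi_k).
\]
We have $(U\otimes V,\nabla\varphi)=(J(U\otimes V)\circ\psi,\Gamma)$, so \eqref{B2} follows from \eqref{M1} and \eqref{Ga}. The bounds \eqref{B3} follow from (A1). With these definitions, \eqref{prod} is \eqref{conj}.

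Conversely, let $U$ solve \eqref{conj}, put $u=\cM^{-1}U$, and fix $s>0$. On $[s,\tau]$, consider the linear equation
\[
d\bar u=\bigl(\Delta\bar u+\tfrac12L_kL_k\bar u-\cP\nabla\cdot(u\otimes u)\bigr)dt+\bigl(L_k\bar u+\cP\sigma_k(u)\bigr)dW_k,\qquad\bar u(s)=u(s).
\]
It is coercive, since $(L_kL_k\bar u,\bar u)+\sum_k\|L_k\bar u\|_2^2=0$. Hence it has a variational solution in $C([s,\tau],L^2_\sol)\cap L^2(s,\tau;H^1)$; cf.~\cite[Chapter~4]{LR}. The computation above applies to $\bar u$ and shows that $D=\cM\bar u-U$ solves
\[
dD=(\Delta D+\cE D)\,dt+\cG D\,dW,\qquad D(s)=0 .
\]
By \eqref{B1} with $q=2$, the drift of $\|D\|_2^2$ is at most $-(2-CT_0^\delta)\|\nabla D\|_2^2+Cs^{-1}\|D\|_2^2$. For small $T_0$, localization and Gr\"onwall's lemma give $D=0$. Thus $u=\bar u$, and $u$ solves \eqref{ito}.
\end{proof}

The next lemma controls the multiplicative noise near $t=0$. It is the only place where (A3) is used.

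\begin{Lemma}\label{L4}
Let $\rho\leq\theta$ be a stopping time, and let $V$ be a progressively measurable divergence-free process with $\|V\|_{X_\rho}\leq1$. Assume either {\rm(A3)} or $\int_0^\rho\|V\|_p^2\,dt\leq1$. Then $w=\cS(0,\mathbf 1_{[0,\rho]}\Sigma(V))$ has paths in $C([0,T_0],L^2)\cap C((0,T_0],L^\infty)$, and $\EE\|w\|_{Y^\beta_{T_0}}^m\leq C$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L4}]
We claim that
\begin{equation}\label{split}
\Sigma(V)=\cP G,\qquad|G|\leq C|V|+G_0,\qquad\int_0^\rho\|G_0\|_r^2\,dt\leq C .
\end{equation}
In the second case, take $G=\Sigma(V)$ and $G_0=|G|$. Under (A3), let $u=\cM^{-1}V$ and $G=\cC^*\sigma(u)-\cP\cC^*\cQ\sigma(u)$. By \eqref{M2} and duality, $\cP\cC^*\cQ$ has the norm at most $Ct^\delta$ on $\mathbb L^p$. Also, $\|u\circ\psi^{-1}-V\|_p\leq Ct^\delta\|V\|_p$ by \eqref{M1}. Therefore, (A3) gives $|G|\leq C|V|+G_0$ with
\[
\|G_0\|_r\leq C\bigl(1+\|V\|_2+t^\delta\|V\|_p\bigr)\leq C\bigl(\|V\|_2+t^{\delta-1/2}\bigr),
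\]
and \eqref{split} follows. In particular, $w$ is well defined and continuous in $L^2$.

We now use \eqref{dyad} with $\alpha=\beta$, whose proof also gives the continuity in $L^\infty$. The first term on its right side is bounded since $\sqrt t\,\|\Sigma(V)\|_p\leq C$ and $\beta>0$. For the second, \eqref{bdg} yields
\[
\EE\|e^{a\Delta/2}w(a)\|_p^m\leq C\,\EE\Bigl\|\Bigl(\int_0^{a\wedge\rho}\bigl(e^{(3a/2-s)\Delta}|G|\bigr)^2ds\Bigr)^{1/2}\Bigr\|_p^m\leq C\bigl(1+a^{-\frac32(\frac1r-\frac1p)}\bigr)^m .
\]
Here we used $(e^{\lambda\Delta}|V|)^2\leq e^{\lambda\Delta}|V|^2$ and \eqref{carl} for $V$, and the $L^r$ to $L^p$ smoothing for $G_0$. The sum in \eqref{dyad} converges by \eqref{par}.
\end{proof}

We also need an a priori bound for an arbitrary solution of \eqref{conj}.

\begin{Lemma}\label{L5}
Let $(\lambda,\alpha)$ be either $(0,\beta)$ or $(1/2,\beta+\delta)$, and let $A,K\geq1$ and $h\leq T_0$. Suppose that $U$ solves \eqref{conj} up to a stopping time $\rho\leq\theta\wedge h$, and that
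\[
\|U\|_p\leq At^{-\lambda},\qquad\sqrt t\,\min\bigl\{\|U\|_\infty,\|U\|_p^{p/(p-3)}\bigr\}\leq K\qquad\text{on }(0,\rho].
\]
Then $\EE\|U\|_{Y^\alpha_\rho}^m\leq C(KAh^{\alpha-\lambda})^m$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L5}]
We have $\|U\|_{2p}^2\leq\|U\|_\infty\|U\|_p\leq C\|U\|_p^{2-3/p}\|U\|_{1,p}^{3/p}$. Using the first inequality, or the second with Young's inequality, we get
\begin{equation}\label{GN}
\sqrt t\,\|U\|_{2p}^2\leq\eta N(U)+C_\eta K\|U\|_p,\qquad\eta>0 .
\end{equation}
Write \eqref{conj} as $dU=(\Delta U+f)\,dt+g\,dW$, and let $\zeta(t)=(t-a)_+$ with $a>0$. On $[0,\rho]$,
\[
\zeta U=D+\cS(\zeta f,\zeta g),\qquad D(t)=\int_{a\wedge t}^te^{(t-s)\Delta}U\,ds .
\]
The smoothing of the heat semigroup gives $N(D)+t^{3/(2p)}\|D\|_\infty\leq CAt^{1-\lambda}$. By \eqref{B1}--\eqref{B3} and \eqref{GN}, the function $\Theta$ in Lemma~\ref{L1} corresponding to $(\zeta f,\zeta g)$ satisfies
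\[
\Theta\leq C(\eta+T_0^\delta)N(\zeta U)+C_\eta KAt^{1-\lambda}.
\]
Let $\rho_n$ be the minimum of $\rho$ and the first time $t$ at which $[N(\zeta U)]_{\alpha-1,t}=n$. Since $\alpha>\lambda$, Lemma~\ref{L1} with the weight $\alpha-1$ gives
\[
\EE\|\zeta U\|_{Y^{\alpha-1}_{\rho_n}}^m\leq C(\eta+T_0^\delta)^m\,\EE[N(\zeta U)]_{\alpha-1,\rho_n}^m+C_\eta(KAh^{\alpha-\lambda})^m .
\]
The first term on the right is finite, and we absorb it by taking $\eta$ and $T_0$ small. Now let $n\to\infty$ and $a\to0$, and note that $\|tU\|_{Y^{\alpha-1}_\rho}=\|U\|_{Y^\alpha_\rho}$.
\end{proof}

We turn to the construction. Let $\eps\leq\min\{\eps_0,1/(8C_0),1/2\}$, and let $u_0$ be as in Theorem~\ref{T1}. Denote by $v$ the deterministic solution from Lemma~\ref{LKT}. Let $T_1$ be the largest number of the form $2^{-n}T_0$, $n\geq0$, such that
\[
\|e^{t\Delta}u_0\|_{X_{T_1}}\leq\eps,\qquad\text{and in the case (b) also}\quad\int_0^{T_1}\|v\|_p^2\,dt\leq1 .
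\]
The last condition can be met by \eqref{persist} with $\alpha=\mu/2$. Both $T_1$ and $v$ are $\cF_0$-measurable. If $\|u_0\|_p\leq R$, then $\|e^{t\Delta}u_0\|_{X_T}\leq CRT^{(1-3/p)/2}$, and \eqref{persist} with $\alpha=0$ shows that $T_1\geq c(R)>0$.

\begin{Lemma}\label{L6}
If $\eps$ and $T_0$ are small, then \eqref{conj} has a solution $U=v+w$ up to a stopping time $\tau\leq\theta\wedge T_1$, where
\begin{equation}\label{life}
\EE\|w\|_{Y^\beta_\tau}^m\leq C\qquad\text{and}\qquad\PP(\tau<h\leq T_1)\leq Ch^2,\quad h>0 .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L6}]
Let $\Pi w=w\min\{1,4\eps t^{-1/2}/|w|\}$. This truncation is pointwise $1$-Lipschitz. For a divergence-free $w$, put $V=v+\Pi w$, so that $\|V\|_\infty\leq6\eps t^{-1/2}$. With $\chi=\mathbf 1_{[0,\theta\wedge T_1]}$, define $\cT w=\cS(\chi f,\chi g+\chi\tilde g)$, where
\begin{gather*}
f=-\cP\nabla\cdot(V\otimes V-v\otimes v)+\cR(\cP V,\cP V)+\cE(v+w)+\cK(v+w),\\
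g=\cG(v+w),\qquad\tilde g=\Sigma(v+w).
\end{gather*}

First let $w=0$. Since $N(v)+\|v\|_\infty\leq Ct^{-1/2}$, the terms $f$ and $g$ give $\Theta\leq Ct^{\delta-1/2}$ in Lemma~\ref{L1}, and $[t^{\delta-1/2}]_{\beta,1}<\infty$ by \eqref{par}. The term $\tilde g$ is covered by Lemma~\ref{L4}. Hence $\EE\|\cT0\|_{Y^\beta_{T_0}}^m\leq C$.

Next, consider two processes $w_1$ and $w_2$. We have
\begin{gather*}
\sqrt t\,\|V_1\otimes V_1-V_2\otimes V_2\|_p\leq12\eps\|w_1-w_2\|_p,\\
\sqrt t\,\|\cR(\cP V_1,\cP V_1)-\cR(\cP V_2,\cP V_2)\|_{-1,p}\leq Ct^\delta\|w_1-w_2\|_{2p}\leq Ct^{\delta/2}N(w_1-w_2),
\end{gather*}
where we used $\|w\|_{2p}\leq Ct^{-3/(4p)}N(w)$ and \eqref{par}. By \eqref{B1} and \eqref{B3}, the differences of the other terms contribute at most $CT_0^\delta N(w_1-w_2)$ to $\Theta$. We now fix $\eps$, depending only on the exponents, and then $T_0$, so that Lemma~\ref{L1} gives
\begin{equation}\label{contr}
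\EE\|\cT w_1-\cT w_2\|_{Y^\alpha_\rho}^m\leq2^{-m}\,\EE[N(w_1-w_2)]_{\alpha,\rho}^m,\qquad\alpha\in\{\beta,\beta'\},
\end{equation}
for every stopping time $\rho\leq T_0$.

Thus $\cT$ is a contraction on the space of progressively measurable divergence-free processes with $\EE[N(w)]_{\beta,T_0}^m<\infty$. Its fixed point $w$ has paths in $C([0,T_0],H^{-1})\cap C((0,T_0],L^\infty)$ and satisfies $\EE\|w\|_{Y^\beta_{T_0}}^m\leq C$. Let
\[
\tau=\theta\wedge T_1\wedge\inf\{t>0:\sqrt t\,\|w(t)\|_\infty\geq4\eps\}.
\]
By Lemma~\ref{L2}, \eqref{sub}, and $m\kappa=4$, we have for $h\leq T_0$
\[
\PP(\tau<h\leq T_1)\leq\PP(\theta<h)+\PP\bigl(h^\kappa\|w\|_{Y^\beta_{T_0}}\geq4\eps\bigr)\leq Ch^2 .
\]
In particular, $\tau>0$ a.s. On $(0,\tau]$ we have $\Pi w=w$, so $v+w$ solves \eqref{conj}.
\end{proof}

The uniqueness near the initial time does not follow directly from \eqref{contr}, since a solution in the class \eqref{class} is not known to differ from $v$ by a subcritical term.

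\begin{Lemma}\label{L7}
If $(\bar u,\bar\tau)$ is a local strong solution satisfying \eqref{class}, then $\cM\bar u$ agrees with the solution in Lemma~\ref{L6} up to a positive stopping time.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L7}]
Let $\bar U=\cM\bar u$. Choose a positive stopping time $\rho\leq\tau\wedge\bar\tau$ such that $\|\bar U\|_{X_\rho}\leq2\eps$ and, in the case (b), $\int_0^\rho\|\bar U\|_p^2\,dt\leq1$. Lemma~\ref{L5} with $\lambda=1/2$ gives $\EE[t^\delta N(\bar U)]_{\beta,\rho}^m\leq C$. The terms $F(\bar U)$ and $\cG\bar U$ give $\Theta\leq Ct^\delta N(\bar U)+Ct^{\delta-1/2}$. Hence, by Lemmas~\ref{L1} and~\ref{L4},
\[
z=\cS\bigl(F(\bar U),\cG\bar U+\Sigma(\bar U)\bigr)\qquad\text{satisfies}\qquad\EE\|z\|_{Y^\beta_\rho}^m\leq C .
\]
We write the Duhamel formula for $\bar U$ from a time $s>0$ and let $s\to0$, using the continuity in $H^{-1}$. For $\bar w=\bar U-v$, we obtain
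\[
\bar w=B(\bar U,\bar w)+B(\bar w,v)+z\quad\text{on }[0,\rho].
\]
Since $4C_0\eps\leq1/2$, Lemma~\ref{LKT} and \eqref{sub} give $\|\bar w\|_{X_t}\leq2\|z\|_{X_t}\leq Ct^\kappa\|z\|_{Y^\beta_\rho}$ for $t\leq\rho$. Thus $\bar w-z=\cS(f,0)$, where
\[
\sqrt t\,\|f\|_{-1,p}\leq C\|\bar w\|_p\leq Ct^{\kappa-1/2}\|z\|_{Y^\beta_\rho}.
\]
As $\beta'+\kappa>1/2$, Lemma~\ref{L1} shows that $\EE\|\bar w\|_{Y^{\beta'}_\rho}^m<\infty$. Moreover, $\sqrt t\,\|\bar w\|_\infty\leq4\eps$, so $\bar w=\cT\bar w$ on $[0,\rho]$. Now \eqref{contr} with $\alpha=\beta'$ implies $\bar w=w$ on $[0,\rho]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemmas~\ref{L3} and~\ref{L6}, $u=\cM^{-1}(v+w)$ is a local strong solution. By \eqref{sub},
\[
\lim_{T\to0}\|\cM u\|_{X_T}=\lim_{T\to0}\|v\|_{X_T}\leq2\langle u_0\rangle<2\eps .
\]
Since $\beta<1/2$, the function $\|w\|_p$ is square integrable, and \eqref{class} follows.

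Next, let $u$ be any solution with paths in $C([0,\tau],L^p)$. We condition on $\{\|u_0\|_p<R\}$ and stop at $\theta$ or when $\|u\|_p$ reaches $R$. Lemma~\ref{L5} with $\lambda=0$ and \eqref{sub} show that $\|\cM u\|_{X_T}\to0$ as $T\to0$. Since $R$ is arbitrary, the last assertion of the theorem follows.

Finally, let $(u_1,\tau_1)$ and $(u_2,\tau_2)$ satisfy \eqref{class}, and let
\[
\rho=\tau_1\wedge\tau_2\wedge\inf\{t:u_1(t)\neq u_2(t)\}.
\]
By Lemma~\ref{L7}, $\rho>0$ a.s. Suppose that $\{\rho<\tau_1\wedge\tau_2\}$ has positive probability, and restart at $\rho$ on this event. The two restarted solutions are continuous in $L^p$ and have the same datum, which satisfies (b). By the previous paragraph and Lemma~\ref{L7}, they agree for a positive time. This contradicts the definition of $\rho$.
\end{proof}

\section{The endpoint Serrin criterion}\label{sec5}
We first prove the subcritical criterion.

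\begin{Lemma}\label{L8}
We have $\limsup_{t\uparrow\tau^*}\|u(t)\|_p=\infty$ a.s.\ on $\{\tau^*<\infty\}$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L8}]
Let $s>0$ and $2h\leq c(R)$. On $\{s<\tau_n,\ \|u(s)\|_p\leq R\}$, we restart at $s$ and take the solution given by Lemma~\ref{L6}. By Theorem~\ref{T1}, it agrees with $u$ on their common interval of existence. This interval has positive length, so the two solutions patch together. Using \eqref{life} and the maximality of $\tau^*$, and letting $n\to\infty$, we get
\[
\PP\bigl(s<\tau^*<s+2h,\ \|u(s)\|_p\leq R\bigr)\leq Ch^2 .
\]
For $0<t_0<T$, we sum this over the points $s\in t_0+h\mathbb N_0$ with $s\leq T$. It follows that
\[
\PP\Bigl(t_0<\tau^*\leq T,\ \sup_{t_0\leq t<\tau^*}\|u(t)\|_p\leq R\Bigr)\leq C(T+1)h .
\]
Let $h\to0$, and note that $t_0$, $T$, and $R$ are arbitrary.
\end{proof}

The next lemma is deterministic. Its norms are taken over a period cell.

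\begin{Lemma}\label{L9}
Let $U_n$ and $z_n$ be divergence-free fields on $[-n,0]\times\RR^3$, which are $\Lambda_n$-periodic with $\Lambda_n\to\infty$ and continuous in time with values in $L^p$. Suppose that $y_n=U_n-z_n$ is a mild solution of
\[
\partial_ty_n=\Delta y_n-\cP\nabla\cdot(U_n\otimes U_n),
\]
and that
\[
\sup_{n,t}\bigl(\|U_n\|_3+\|U_n\|_p\bigr)<\infty,\qquad\lim_{n\to\infty}\sup_t\bigl(\|z_n\|_p+\|z_n\|_\infty\bigr)=0 .
\]
Then $\|U_n(0)\|_p\to0$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L9}]
The bound \eqref{oseen} is uniform over periods $\Lambda_n\geq1$. If $p\leq q\leq\bar q\leq\infty$ and $2/q-1/\bar q<1/3$, the Duhamel formula on $[t-1,t]$ gives
\[
\|y_n(t)\|_{\bar q}\leq C\|y_n(t-1)\|_p+C\sup_{[t-1,t]}\|U_n\|_q^2 .
\]
This allows us to lower $1/q$ by $\frac12(\frac13-\frac1p)$ at each step, until it reaches zero. Thus there is $n_0$ such that $U_n$ and $y_n$ are uniformly bounded on $[-n+n_0,0]\times\RR^3$ for large $n$. By the Duhamel formula again, $y_n$ is uniformly H\"older continuous on $[-n+n_0+1,0]\times\RR^3$.

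Suppose that $\|U_n(0)\|_p\geq c>0$ along a subsequence. Since $\|U_n\|_p^p\leq\|U_n\|_\infty^{p-3}\|U_n\|_3^3$, we may translate in $x$ so that $|y_n(0,0)|\geq c'>0$ for large $n$. Along a further subsequence, $y_n$ and $U_n$ converge locally uniformly to a bounded continuous field $y$ on $(-\infty,0]\times\RR^3$, and $y(0,0)\neq0$. The kernels in the Duhamel formula are integrable, so $y$ is a mild solution of the Navier-Stokes equations by dominated convergence. By Fatou's lemma, it is bounded in $L^3(\RR^3)$. This contradicts Lemma~\ref{LLi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $0<t_0<T$. On $\{t_0<\tau^*\}$, let
\[
\rho_R=T\wedge\inf\{t\in[t_0,\tau^*):\|u(t)\|_p\geq R\},
\]
and put $\rho_R=t_0$ elsewhere. By Lemma~\ref{L8}, $\rho_R<\tau^*$ on $\{t_0<\tau^*\}$. For $K\in\mathbb N$ and $R\geq1$, set
\[
\ell=R^{-p/(p-3)},\qquad h=K\ell^2,
\]
where $R$ is so large that $2h\leq T_0$.

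Let $s$ be a point of the grid $(t_0+h\mathbb N_0)\cap[t_0,T]$. Denote by $\theta^s$ and $\cM^s$ the objects $\theta$ and $\cM$ built from $W(s+\cdot)-W(s)$. On $\{s<\rho_R\}$, the process $U^s(t)=\cM^s_tu(s+t)$ solves \eqref{conj} up to $\rho^s=(\rho_R-s)\wedge\theta^s\wedge2h$. Put
\[
z^s=U^s-e^{t\Delta}u(s)-B(U^s,U^s)=\cS\bigl(F(U^s),\cG U^s+\Sigma(U^s)\bigr).
\]
Both processes are taken to be zero on $\{s\geq\rho_R\}$.

We have $\|U^s\|_p\leq CR$ and $\sqrt t\,\|U^s\|_p^{p/(p-3)}\leq C\sqrt K$. Hence Lemma~\ref{L5} gives $\EE\|U^s\|_{Y^\beta_{\rho^s}}^m\leq C_K(Rh^\beta)^m$. We apply Lemma~\ref{L1} to $z^s$ on $[0,2h]$, with $\tilde g=\Sigma(U^s)$. By \eqref{B1}--\eqref{B3} and \eqref{GN}, $\Theta\leq C_Kh^\delta(N(U^s)+R)$, and thus
\[
\EE\|z^s\|_{Y^\beta_{\rho^s}}^m\leq C_K(Rh^{\beta+\delta})^m .
\]
Since $m\delta\geq4$, Chebyshev's inequality and Lemma~\ref{L2} show that
\begin{equation}\label{good}
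\theta^s\geq2h\qquad\text{and}\qquad\|z^s\|_{Y^\beta_{\rho^s}}\leq Rh^{\beta+\delta/2}
\end{equation}
outside an event of probability at most $C_Kh^2$. The grid has at most $1+T/h$ points. By the Borel-Cantelli lemma, the following holds almost surely: for every $K$ and all sufficiently large $R\in2^{\mathbb N}$, the bounds \eqref{good} hold at every grid point.

Fix such an $\omega$, and suppose that $t_0<\tau^*<T$ and $M=\sup_{t_0\leq t<\tau^*}\|u(t)\|_3<\infty$. Then $\rho_R\uparrow\tau^*$, and $\|u(\rho_R)\|_p=R$ for large $R$. Given $K$, take $R$ large, and choose a grid point $s$ with $h<\rho_R-s\leq2h$. By \eqref{good}, $\rho^s=\rho_R-s$. The fields
\[
\tilde U(t,x)=\ell\,U^s(\ell^2t,\ell x),\qquad\tilde z(t,x)=\ell\,z^s(\ell^2t,\ell x)
\]
have the period $1/\ell$ and are defined up to $t_*=\ell^{-2}\rho^s>K$. The rescaling preserves the $L^3$ norm and multiplies the $L^p$ norm by $\ell^{1-3/p}=1/R$. By Lemma~\ref{L2} and \eqref{good}, for $1\leq t\leq t_*$,
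\[
\|\tilde U\|_3\leq CM,\qquad\|\tilde U\|_p\leq C,\qquad\|\tilde z\|_p+\|\tilde z\|_\infty\leq K^\beta h^{\delta/2},\qquad\|\tilde U(t_*)\|_p\geq1/C,
\]
where $C$ is independent of $K$ and $R$. For $K=n+1$, choose $R$ so large that $\ell+K^\beta h^{\delta/2}\leq1/n$, and shift $t_*$ to $0$. The resulting sequence contradicts Lemma~\ref{L9}. Taking rational $t_0$ and $T$ completes the proof.
\end{proof}

\section{Lebesgue data and the growth assumption}\label{sec6}
Throughout this section, $b=0$. The uniqueness argument below adapts the deterministic proof of Monniaux~\cite{Mo}.

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Existence.} Let $\eta>0$ be small. Since $L^q\subset\VMO$, we may partition $\Omega$ into countably many sets in $\cF_0$ and assume that $\|u_0\|_q\leq R$ and $\|e^{t\Delta}u_0\|_{X_T}\leq\eta$, where $R$ and $T$ are deterministic. By \eqref{persist}, \eqref{wbil}, and $\lim_{t\to0}\|v\|_{X_t}=0$, the deterministic solution $v$ belongs to $C([0,T],L^q)$, with the norm at most $2R$.

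Let $\pi$ be the radial retraction of $L^{2q}$ onto its unit ball. On the adapted processes in $L^5(\Omega;C([0,T],L^{2q}_\sol))$, consider the map
\[
w\mapsto B(v,w)+B(w,v)+B(\pi w,\pi w)+\cS(0,\cP\sigma(v+w)).
\]
We use \eqref{wbil} for the first two terms. For the last two, we use Lemma~\ref{LMR} with $n=5$ and $\bar q=2q$, so that $\nu\leq1/4$. The map is thus well defined, and its Lipschitz constant is at most $C(\eta+T^{1/4})$. After decreasing $T$, it has a fixed point $w$, and $w(0)=0$. Then $u=v+w$ is a solution up to the positive stopping time $\tau_1=T\wedge\inf\{t:\|w(t)\|_{2q}\geq1\}$.

\emph{Energy inequality.} Since $u\in C((0,\tau_1],L^{2q})$, Lemma~\ref{LMR} gives $u\in L^q_\loc((0,\tau_1],W^{1,q})$. Hence the It\^o formula for $\|u_j\|_q^q$ (cf.~\cite{Kr}) applies on $[s,\tau_1]$ for $s>0$. We may write $\cP\nabla\cdot(u\otimes u)=\nabla\cdot G$, where $\|G\|_{(q+2)/2}\leq C\|u\|_{q+2}^2$, and thus $\int|u|^{q-2}|G|^2\leq C\|u\|_{q+2}^{q+2}$. Denote $D=\sum_j\|\nabla(|u_j|^{q/2})\|_2^2$. After an integration by parts and Young's inequality, the formula gives
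\[
\int_s^{\tau_1}D\,dt\leq C\|u(s)\|_q^q+C\int_s^{\tau_1}\bigl(\|u\|_{q+2}^{q+2}+\|u\|_q^q+1\bigr)dt+M(\tau_1)-M(s).
\]
The local martingale $M$ is continuous on $[0,\tau_1]$ because $u$ is bounded in $L^q$. For $\Lambda>0$, the H\"older and Sobolev inequalities yield
\[
\|u\|_{q+2}^{q+2}\leq C\|u\mathbf 1_{\{|u|>\Lambda\}}\|_3^2\,(D+\|u\|_q^q)+\Lambda^2\|u\|_q^q .
\]
Each path of $u$ is compact in $L^3$, so we may choose $\Lambda(\omega)$ for which the term with $D$ is absorbed. Letting $s\to0$, we get $\int_0^{\tau_1}D\,dt<\infty$ a.s. The left side of \eqref{energy} is therefore a continuous adapted function of the final time, and it starts from $\|u_0\|_q^q$. Let $\tau$ be the minimum of $\tau_1$ and the first time at which it reaches $\|u_0\|_q^q+1$.

\emph{Uniqueness.} Two distributional solutions $u_1$ and $u_2$ which are continuous in $L^q$ are mild solutions. Their difference $w$ satisfies
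\[
w=B(u_1,w)+B(w,u_2)+\cS\bigl(0,\cP(\sigma(u_1)-\sigma(u_2))\bigr).
\]
Partitioning $\Omega$ again, we may assume that $\|u_0-\phi\|_3<\eta$ for a deterministic $\phi\in L^\infty$. Choose a positive stopping time $\rho\leq T$ up to which both solutions exist, $\|u_i-\phi\|_3\leq2\eta$, and $\|w\|_q\leq1$. Let $1/\tilde q=1/3+1/q$, so that $W^{1,\tilde q}\subset L^q$. We estimate the terms containing $u_i-\phi$ by the maximal regularity of the heat equation in $L^2(0,T;L^{\tilde q})$. For the terms containing $\phi$ we use \eqref{oseen}, and for the noise we use \eqref{bdg}. This gives
\[
\EE\int_0^\rho\|w\|_q^2\,dt\leq C\bigl(\eta^2+T\|\phi\|_\infty^2+T\bigr)\,\EE\int_0^\rho\|w\|_q^2\,dt .
\]
If $\eta$ and then $T$ are small, we get $w=0$ on $[0,\rho]$. We conclude by restarting at the first time of disagreement, as in the proof of Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
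We first claim that there exists $f\in C(\TT)$ with
\begin{equation}\label{div}
\int_0^1\|e^{t\Delta}f'\|_q^2\,dt=\infty .
\end{equation}
Otherwise, the uniform boundedness principle bounds this integral by $C\|f\|_\infty^2$. Choose smooth functions $\chi_1,\dots,\chi_n\colon\TT\to[0,1]$ with disjoint supports and $\|\chi_j\|_q^q\geq1/(2n)$. For a large integer $\Lambda$, let $f=\sum_jf_j$, where $f_j=\chi_j\cos(2\pi\Lambda^jx)$. Then $\|f\|_\infty\leq1$. For $\Lambda^{-2j}\leq t\leq2\Lambda^{-2j}$, we have $\sqrt t\,\|e^{t\Delta}f_i'\|_\infty\leq C_n\Lambda^{-|i-j|}$, where we integrate by parts if $i>j$. Also,
\[
\sqrt t\,e^{t\Delta}f_j'=-2\pi\Lambda^j\sqrt t\,e^{-4\pi^2\Lambda^{2j}t}\chi_j\sin(2\pi\Lambda^jx)+O_n(\Lambda^{-1}).
\]
For large $\Lambda$, each of these $n$ time intervals thus contributes at least $cn^{-2/q}$ to the integral, with $c$ independent of $n$. Since $q>2$, this is a contradiction for large $n$, and the claim follows.

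Let $u_0=(0,0,f'(x_1))$, with $f$ as in \eqref{div}. Then $u_0\in\VMO$, and $v=e^{t\Delta}u_0$ satisfies $B(v,v)=0$. Suppose that $(u,\tau)$ is a solution with $\lim_{T\to0}\|u\|_{X_T}<2\eps$. Decreasing $\tau$, we may assume that $\|u\|_{X_\tau},\|v\|_{X_\tau}\leq2\eps$. The process
\[
M(t)=(u(t)-u_0,\phi)-\int_0^t\bigl((u,\Delta\phi)+(u\otimes u,\nabla\phi)\bigr)ds
\]
is adapted and continuous, with $M(0)=0$, so we may also assume that $|M|\leq1$ on $[0,\tau]$. For $0<s<t\leq\tau$, the equation gives $M(t)-M(s)=\|\phi\|_2^2\int_s^t\|u\|_q\,dW_1$. By the It\^o isometry, $\EE\int_{s\wedge\tau}^\tau\|u\|_q^2\,dt$ is bounded uniformly in $s$. Hence $u\in L^2(0,\tau;L^q)$ a.s.

It follows that $z=\cS(0,\sigma(u))$ is a continuous scalar process times $\phi$, and thus $\|z\|_{X_t}\leq C(\omega)\sqrt t$. Since $u-v=B(u,u-v)+B(u-v,v)+z$, Lemma~\ref{LKT} gives $\|u-v\|_{X_t}\leq2C(\omega)\sqrt t$. Therefore $u-v$ is bounded, and $v\in L^2(0,\tau;L^q)$, contradicting \eqref{div}.
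\end{proof}

\begin{thebibliography}{NVW2}
\bibitem[AB]{AB} D.~Albritton and T.~Barker, \emph{On local Type I singularities of the Navier-Stokes equations and Liouville theorems}, J. Math. Fluid Mech. \textbf{21} (2019); arXiv:1811.00502.
\bibitem[AKX]{AKX} M.S.~Ayd\i n, I.~Kukavica, and F.~Xu, \emph{The stochastic Navier-Stokes equations with general $L^3$ data}, arXiv:2504.05648.
\bibitem[AV1]{AV1} A.~Agresti and M.~Veraar, \emph{Stochastic Navier-Stokes equations for turbulent flows in critical spaces}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2107.03953.
\bibitem[AV2]{AV2} A.~Agresti and M.~Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, arXiv:2501.18561.
\bibitem[AX]{AX} M.S.~Ayd\i n and F.~Xu, \emph{The Navier-Stokes equations with transport noise in critical $H^{1/2}$ space}, arXiv:2511.04138.
\bibitem[BeT]{BeT} A.~Bensoussan and R.~Temam, \emph{\'Equations stochastiques du type Navier-Stokes}, J. Funct. Anal. \textbf{13} (1973), 195--222.
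\bibitem[BP]{BP} J.~Bourgain and N.~Pavlovi\'c, \emph{Ill-posedness of the Navier-Stokes equations in a critical space in 3D}, J. Funct. Anal. \textbf{255} (2008), 2233--2247.
\bibitem[CP]{CP} M.P.~Coiculescu and S.~Palasek, \emph{Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data}, arXiv:2503.14699.
\bibitem[DD]{DD} H.~Dong and D.~Du, \emph{The Navier-Stokes equations in the critical Lebesgue space}, Comm. Math. Phys. \textbf{292} (2009), 811--827.
\bibitem[DZ]{DZ} L.~Du and T.~Zhang, \emph{Local and global strong solutions to the stochastic incompressible Navier-Stokes equations in critical Besov space}, arXiv:1710.11336.
\bibitem[ESS]{ESS} L.~Escauriaza, G.~Seregin, and V.~\v Sver\'ak, \emph{$L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness}, Russian Math. Surveys \textbf{58} (2003), 211--250.
\bibitem[GPS]{GPS} P.~Germain, N.~Pavlovi\'c, and G.~Staffilani, \emph{Regularity of solutions to the Navier-Stokes equations evolving from small data in $\BMO$}, Int. Math. Res. Not. (2007); arXiv:math/0609781.
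\bibitem[GZ]{GZ} N.~Glatt-Holtz and M.~Ziane, \emph{Strong pathwise solutions of the stochastic Navier-Stokes system}, Adv. Differential Equations \textbf{14} (2009), 567--600.
\bibitem[KNSS]{KNSS} G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak, \emph{Liouville theorems for the Navier-Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.
\bibitem[Kr]{Kr} N.V.~Krylov, \emph{It\^o's formula for the $L_p$-norm of stochastic $W^1_p$-valued processes}, Probab. Theory Related Fields \textbf{147} (2010), 583--605.
\bibitem[KT]{KT} H.~Koch and D.~Tataru, \emph{Well-posedness for the Navier-Stokes equations}, Adv. Math. \textbf{157} (2001), 22--35.
\bibitem[Ku]{Ku} H.~Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.
\bibitem[KX1]{KX1} I.~Kukavica and F.~Xu, \emph{Local existence of strong solutions to the stochastic Navier-Stokes equations with $L^p$ data}, arXiv:2110.07091.
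\bibitem[KX2]{KX2} I.~Kukavica and F.~Xu, \emph{Global existence of the stochastic Navier-Stokes equations in $L^3$ with small data}, arXiv:2410.02919.
\bibitem[KXZ]{KXZ} I.~Kukavica, F.~Xu, and M.~Ziane, \emph{Global existence for the stochastic Navier-Stokes equations with small $L^p$ data}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{10} (2022), 160--189.
\bibitem[LR]{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic partial differential equations: an introduction}, Springer, 2015.
\bibitem[Mo]{Mo} S.~Monniaux, \emph{Uniqueness of mild solutions of the Navier-Stokes equation and maximal $L^p$-regularity}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 663--668.
\bibitem[MR]{MR} R.~Mikulevicius and B.L.~Rozovskii, \emph{Stochastic Navier-Stokes equations for turbulent flows}, SIAM J. Math. Anal. \textbf{35} (2004), 1250--1310.
\bibitem[NVW1]{NVW1} J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. \textbf{35} (2007), 1438--1478.
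\bibitem[NVW2]{NVW2} J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. \textbf{40} (2012), 788--812.
\end{thebibliography}
\end{document}
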